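\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Convergence of the Fourier approximation method for steady water waves of large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stream function of a periodic travelling water wave is commonly written as a Fourier series in the physical variables, and the standard engineering method computes the wave by collocating a truncation of this series on the free surface. However, the series is only guaranteed to converge below the troughs, and the evidence for the method has been numerical. We prove that for every Stokes wave without a stagnation point, in water of any depth, the flow continues analytically to a horizontal strip which reaches an explicit distance above the crests. The series therefore converges geometrically on the whole surface. We then prove that the collocation method of Rienecker and Fenton converges geometrically at every nondegenerate Stokes wave, with no restriction on the amplitude. On the known global branches, all waves outside a discrete set are nondegenerate. The main difficulty is that the collocation points are not adapted to the surface. We overcome it with a stability estimate in a space of analytic functions, in which the highest modes are governed by a boundary value problem in the air above the wave.
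\end{abstract}

\begin{center}
{\bf \small Keywords:}
{\small Stokes waves, stream function method, Rayleigh hypothesis, \\ analytic continuation, collocation, Newton--Kantorovich}
\end{center}

\section{Introduction}

Stokes waves are periodic gravity waves which travel without change of shape on the surface of an ideal fluid in irrotational motion. They are the basic nonlinear model for ocean swell, and their velocity fields are used to estimate loads on coastal and offshore structures. We refer to \cite{Toland,BT} for the mathematical theory and to \cite{Fenton99} for numerical methods.

We choose units in which the wavelength is $2\pi$ and gravity is $1$. In a frame moving with the wave, the fluid occupies $\Omega=\{-d<y<\eta(x)\}$, where $d\in(0,\infty]$ and $\eta$ has mean zero. The stream function satisfies
\begin{equation}\label{eq:wave}
\Delta\psi=0 \ \text{ in }\Omega,\qquad \psi=Q\ \text{ and }\ \tfrac12|\nabla\psi|^2+y=R\ \text{ on }\Sigma:=\{y=\eta(x)\},
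\end{equation}
and $\psi$ is constant on the bed $y=-d$. If $d=\infty$, the last condition is replaced by the boundedness of $\nabla\psi$. By a \emph{Stokes wave} we mean a solution for which $\eta$ and $\psi$ are even and $2\pi$-periodic in $x$, $\eta'<0$ on $(0,\pi)$, and $\psi_y>0$ on $\Sigma$. We assume that $\eta$ is analytic and that $\psi$ extends harmonically across $\Sigma$, which is no restriction by a theorem of Lewy \cite{Lewy}. The height of the wave is $H=\eta(0)-\eta(\pi)$.

After adding a constant to $\psi$, separation of variables gives, below the troughs,
\begin{equation}\label{eq:series}
\psi(x,y)=cy+\sum_{j\ge1}B_jE_j(y)\cos jx,\qquad E_j(y):=\frac{\sinh j(y+d)}{\cosh jd},
\end{equation}
with $E_j(y):=e^{jy}$ if $d=\infty$. Stokes \cite{Stokes} inserted such a series into the conditions on $\Sigma$, and the numerical methods of Chappelear \cite{Chappelear} and Dean \cite{Dean} do the same with a truncation
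\[
\psi^N(x,y)=c^Ny+\sum_{j=1}^NB_j^NE_j(y)\cos jx .
\]
The version in common use is due to Rienecker and Fenton \cite{RF,Fenton88}, and is called the Fourier approximation method or the stream function method. Given $d$ and $H$, one sets $x_m=m\pi/N$ and solves
\begin{equation}\label{eq:RF}
\begin{gathered}
\psi^N(x_m,\eta_m)=Q^N,\qquad \tfrac12|\nabla\psi^N(x_m,\eta_m)|^2+\eta_m=R^N,\qquad m=0,\dots,N,\\
\tfrac12(\eta_0+\eta_N)+\sum_{m=1}^{N-1}\eta_m=0,\qquad \eta_0-\eta_N=H,
\end{gathered}
\end{equation}
for the $2N+4$ unknowns $c^N,B_1^N,\dots,B_N^N,Q^N,R^N,\eta_0,\dots,\eta_N$.

Two questions arise. The first is whether \eqref{eq:series} converges on $\Sigma$ at all. Convergence near the crests requires the flow to continue analytically into the air, across the whole region above the troughs. In diffraction theory the corresponding assumption is called the Rayleigh hypothesis, and it fails for sinusoidal gratings beyond a critical slope \cite{Millar}. In the context of water waves, Wilkening and Vasan \cite{WV} exhibit analytic boundary data, on profiles of arbitrarily small amplitude, which cannot be represented by such a series. The second question is whether \eqref{eq:RF} has solutions which converge to the wave. This does not follow from the first. The abscissae $x_m$ are not distributed according to harmonic measure on $\Sigma$, which is the typical setting for the Runge phenomenon.

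The rigorous theory of Stokes waves mostly avoids \eqref{eq:series} by working in the plane of the complex potential. This is the case for the small-amplitude expansions \cite{LeviCivita,Struik}, for the highest wave \cite{AFT,Plotnikov}, and for global bifurcation \cite{BDT,BT,CSV16,CSV21}. For small amplitude, analyticity in wide strips is known (see \cite{BMV}), and the first question is then not an issue. For steep waves, the singularities in the potential plane have been studied in detail \cite{Grant,Schwartz,CrewTrinh,Lushnikov}, while the work on \eqref{eq:series} and \eqref{eq:RF} is computational \cite{RF,Fenton99,Sobey,DHT,LG}. We know of no proof that \eqref{eq:series} converges on the surface of a wave of large amplitude, and of no convergence theorem for \eqref{eq:RF} at any amplitude.

Here we answer both questions. Let $q_c$ and $q_t$ be the values of $|\nabla\psi|$ at the crest and at the trough, let $d_c=d+\eta(0)$ and $d_t=d+\eta(\pi)$, and set
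\begin{equation}\label{eq:delta}
\delta:=q_c^2\quad\text{if }d=\infty,\qquad\qquad \delta:=\frac{q_c^2\,d_c}{2d_t+4q_t^2}\quad\text{if }d<\infty .
\end{equation}
Theorem~\ref{th:series} shows that, for every Stokes wave, \eqref{eq:series} converges for all $-d\le y<\eta(0)+\delta$. Theorem~\ref{th:RF} shows that, if the wave is nondegenerate, then \eqref{eq:RF} has a locally unique solution for all large $N$, with error $O(e^{-\beta N})$ for every $\beta<\delta$.

\begin{remark}
Nondegeneracy means that the linearization of \eqref{eq:wave}, at fixed wavelength, depth and height, has no nonzero even solution (see Section~\ref{sec:zero}). This is the usual hypothesis in convergence theorems for nonlinear problems. We do not prove it for every wave, but Theorem~\ref{th:branch} shows that it can fail only at isolated points of the global bifurcation branches. Theorem~\ref{th:series} does not need it.
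\end{remark}

Our starting point is Lewy's observation \cite{Lewy} that Bernoulli's condition becomes an ordinary differential equation in the complex domain. Plotnikov \cite{Plotnikov} and Plotnikov and Toland \cite{PT02,PT04} used such equations to continue Stokes waves far beyond the surface in the potential plane. Lemma~\ref{lem:cont} is a version of their idea, for which we give a short proof, and in deep water Theorem~\ref{th:series} follows from it quickly. In finite depth the argument only continues the flow as far as the reflection of the bed, and one has to show that this streamline passes above the crests. We deduce this from a lower bound on the speed beneath the trough and from the invariance of the flow force \cite{BL}. We combine the latter with the Cauchy--Schwarz inequality, as Keady and Pritchard did for solitary waves \cite{KP}.

The central estimate for \eqref{eq:RF} may be useful for other collocation methods. We measure residuals on a complex neighbourhood of $\Sigma$, bounded by a horizontal line above the crests and by the Schwarz reflection of this line. The collocation points are exactly the zeros of one explicit function on this neighbourhood, and we divide by it, as in Hermite's remainder formula. A sequence violating stability then produces two limit problems, as in the stability theory of singular integral equations \cite{PS}. One is the linearized wave problem. The other is a Riemann--Hilbert problem above $\Sigma$, which has no nonzero symmetric solution.

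Section~\ref{sec:cont} contains the continuation of the flow and the convergence of \eqref{eq:series}. Section~\ref{sec:coll} treats the collocation method, and Section~\ref{sec:branch} the nondegeneracy condition. Section~\ref{sec:concl} lists some remaining questions.

\section{Continuation of the flow above the crests}\label{sec:cont}

Throughout this section we fix a Stokes wave. We pass to the potential plane in Section~\ref{sec:hodo} and continue the solution there in Section~\ref{sec:lewy}. In Section~\ref{sec:height} we estimate the height reached by the continuation, and in Section~\ref{sec:series} we return to the physical plane.

\subsection{The potential plane}\label{sec:hodo}

The harmonic function $\psi_y$ is even with respect to the bed, or bounded if $d=\infty$. Hence $\psi_y\ge\min_\Sigma\psi_y>0$ in $\overline\Omega$, and $c>0$. The function $\psi_x$ vanishes on the bed and on the lines $x=0$ and $x=\pi$, and equals $-\eta'\psi_y$ on $\Sigma$. Hence it is positive in the fluid for $0<x<\pi$.

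Let $f$ be the holomorphic function of $z=x+iy$ with $\im f=\psi-Q$ and $f(i\eta(0))=0$, so that $f'=\psi_y+i\psi_x$. The level sets of $\psi$ are graphs along which $\re f$ increases. Therefore $f$ maps $\overline\Omega$ bijectively onto
\[
\{w=u+iv:\ -h\le v\le0\},\qquad h:=Q+cd\in(0,\infty].
\]
Here and below, only finite values of $v$ and $y$ are meant when $h=d=\infty$. We set
\[
Z:=f^{-1},\qquad W:=1/Z',\qquad \theta:=\arg W,\qquad \ell:=\pi c .
\]
Then $Z(w+2\ell)=Z(w)+2\pi$ and $Z(-\bar w)=-\overline{Z(w)}$. The lines $u=0$ and $u=\ell$ correspond to the verticals below the crest and the trough. On these lines and on $v=-h$ we have $W>0$, whereas
\begin{equation}\label{eq:theta}
0<\theta<\pi/2\qquad\text{for }0<u<\ell,\ -h<v\le0 .
\end{equation}
We will use the following consequence of the Cauchy--Riemann equations several times.
\begin{equation}\label{eq:CR}
\begin{minipage}{0.86\textwidth}
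If a holomorphic function is positive on a segment of the line $u=\ell$, and its argument is nonnegative to the left of this segment, then it is nondecreasing in $v$ along the segment.
\end{minipage}
\end{equation}

\subsection{Lewy's equation}\label{sec:lewy}

Write $F^*(w):=\overline{F(\bar w)}$. The functions $Z^*$ and $W^*$ are holomorphic near $\{0\le v\le h\}$, and $W^*$ does not vanish there. Bernoulli's condition shows that, near the real axis,
\begin{equation}\label{eq:sigma}
\sigma:=WW^*=2R+i(Z-Z^*).
\end{equation}
Differentiating, we obtain $\sigma'=i(W^*/\sigma-1/W^*)$. Along vertical lines this reads
\begin{equation}\label{eq:ode}
\partial_v\sigma=\frac1{W^*}-\frac{W^*}{\sigma},\qquad \sigma(u)=|W(u)|^2 .
\end{equation}
Let $\cD$ be the set of points $u+iv$, with $0\le v\le h$, such that the solution of \eqref{eq:ode} exists and does not vanish on the segment from $u$ to $u+iv$. Since the equation is holomorphic, $\sigma$ is holomorphic near $\cD$. By \eqref{eq:sigma}, $Z$ and $W$ extend holomorphically to a neighbourhood of $\cD$, with $W=1/Z'=\sigma/W^*\neq0$, and they keep their symmetries. We define
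\begin{gather*}
y_c:=\sup\{\im Z(iv):iv\in\cD\},\qquad y_t:=\sup\{\im Z(\ell+iv):\ell+iv\in\cD\},\\
y_*:=\min\{y_c,y_t\}.
\end{gather*}

\begin{lemma}\label{lem:cont}
The set $\cD$ contains all points with $0<u\le\ell$ and $0\le v\le h$. Moreover,
\begin{itemize}
\item[(i)] $0<\theta<\pi/2$ for $0<u<\ell$ and $-h<v\le h$, and $\re W>0$ on $\cD$;
\item[(ii)] $W(\ell+iv)$ is positive and nondecreasing for $-h\le v\le h$;
\item[(iii)] $y_c\ge\min\{y_t,\ \eta(0)+q_c^2\}$, and $y_t=\infty$ if $d=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<u<\ell$. By \eqref{eq:ode},
\[
\partial_v(\re\sigma\,\im\sigma)=\im\big(\sigma/W^*-W^*\big).
\]
We have $\arg W^*(w)=-\theta(\bar w)\in(-\pi/2,0)$ for $0\le v<h$. The right-hand side is therefore positive as long as $0\le\arg\sigma<\pi/2$. Thus $\sigma$ enters the open first quadrant, and $\re\sigma\,\im\sigma$ increases from then on. It follows that $\sigma$ stays in this quadrant and stays away from $0$. In particular $\partial_v\sigma$ is bounded, and the solution exists up to $v=h$.

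In the rectangle $0<u<\ell$, $0<v<h$, the harmonic function $\theta(w)=\arg\sigma(w)+\theta(\bar w)$ takes values in $(0,\pi)$. On the lateral sides and on the top, $\theta(\bar w)$ tends to $0$, so the upper limit of $\theta$ is at most $\pi/2$. On the bottom we have \eqref{eq:theta}. The maximum principle for bounded harmonic functions gives $\theta<\pi/2$. On the top itself, $\theta=\arg\sigma\in(0,\pi/2)$. On the lines $u=0$ and $u=\ell$, equation \eqref{eq:ode} is real, so that $W>0$ at the points of $\cD$. This proves (i).

Let $u=\ell$ and $q(v):=W(\ell-iv)$. By \eqref{eq:theta} and \eqref{eq:CR} we have $q\le q_t$, and hence
\[
\frac{\sigma-q_t^2}{q\sigma}\le\partial_v\sigma=\frac{\sigma-q^2}{q\sigma}\le\frac1q .
\]
Since $\sigma(\ell)=q_t^2$, it follows that $q_t^2\le\sigma\le q_t^2+v/\inf q$. So the solution exists up to $v=h$, and (ii) follows from (i) and \eqref{eq:CR}. If $d=\infty$, then $\partial_v\im Z=q/\sigma$ is not integrable at infinity, and $y_t=\infty$.

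Finally let $u=0$. If the whole segment $0\le v\le h$ lies in $\cD$, then $y_c\ge y_t$, because $\partial_u\im Z=\im(1/W)<0$ for $0<u<\ell$. Otherwise $\sigma(iv)\to0$ as $v$ increases to some finite $v_c\le h$, since $\partial_v\sigma$ is bounded above. By \eqref{eq:sigma}, $\im Z(iv)$ then tends to
\[
2R-\im Z(-iv_c)>2R-\eta(0)=\eta(0)+q_c^2 . \qedhere
\]
\end{proof}

\subsection{The height of the continuation in finite depth}\label{sec:height}

In this section $d<\infty$, and we bound $y_t$ from below.

\subsubsection{The speed beneath the trough}

\begin{lemma}\label{lem:speed}
For $0\le v\le h$ we have $q_t/2\le W(\ell-iv)\le q_t$.
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:cont}(ii). For the lower bound we consider, on the rectangle $0<u<\ell$, $|v|<h$, the functions
\[
P_1(w):=\Big(\cosh\frac{\pi(\ell-w-ih)}{4h}\Big)^{-1},\qquad P_2(w):=\big(1-e^{-i\pi w/\ell}\big)^{1/2}.
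\]
Both have argument in $(0,\pi/2)$. The argument of $P_1$ equals $\pi/2$ on the top side, and that of $P_2$ equals $\pi/2$ on the upper half of the left side. On the rest of the boundary $\theta$ vanishes, and $\theta<\pi/2$ inside. Therefore the bounded harmonic function $\arg P_1+\arg P_2-\theta$ has nonnegative lower limits at all but finitely many boundary points, and so it is nonnegative.

On the right side,
\[
P_1(\ell+iv)=\Big(\cos\frac{\pi(v+h)}{4h}\Big)^{-1}\ge1,\qquad P_2(\ell+iv)=(1+e^{\pi v/\ell})^{1/2}\ge1,
\]
and $P_1(\ell)=P_2(\ell)=\sqrt2$. By \eqref{eq:CR}, $P_1P_2/W$ is nondecreasing along this side. Hence $1/W(\ell-iv)\le2/q_t$.
\end{proof}

\subsubsection{The flow force}

\begin{lemma}\label{lem:height}
We have $y_t>\eta(0)+\delta$.
\end{lemma}

\begin{proof}
Let $D:=q_t^2/2=R-\eta(\pi)$, so that $D-H=q_c^2/2>0$ and $d_c=d_t+H$. We set
\[
I_c:=\int_0^hW(-iv)\,dv,\qquad I_t:=\int_0^hW(\ell-iv)\,dv,
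\]
and we note that $d_c=\int_0^hW(-iv)^{-1}dv$ and $d_t=\int_0^hW(\ell-iv)^{-1}dv$.

\noindent\textbf{Step 1: invariance of the flow force.} On the real axis,
\[
\im W=-|W|^2\im Z'=\partial_u(R-\im Z)^2 .
\]
The imaginary part of Cauchy's theorem for $W$ on $[0,\ell]\times[-h,0]$ therefore gives
\begin{equation}\label{eq:force}
I_t-I_c=\int_0^\ell\im W\,du=D^2-(D-H)^2=H(2D-H).
\end{equation}

\noindent\textbf{Step 2: a lower bound for $I_c$.} By Lemma~\ref{lem:speed}, $q=W(\ell-iv)$ satisfies $(q_t-q)(q-q_t/2)\ge0$. Dividing by $q$ and integrating, we get
\[
I_t\le\tfrac32q_th-Dd_t .
\]
Let $\mu:=(I_c/d_c)^{1/2}$. The Cauchy--Schwarz inequality gives $h\le(I_cd_c)^{1/2}=\mu d_c$. Together with \eqref{eq:force}, this yields
\[
0<H(D-H)\le d_c\big(\tfrac32q_t\mu-\mu^2-D\big)=d_c(q_t-\mu)(\mu-q_t/2).
\]
Hence $\mu>q_t/2$, that is,
\begin{equation}\label{eq:Ic}
I_c>Dd_c/2 .
\end{equation}

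\noindent\textbf{Step 3: an upper bound for $I_t$.} Let $y(v):=\im Z(\ell+iv)$ and $a:=y_t-\eta(\pi)$. Then $y'(v)=1/W(\ell+iv)$, and by \eqref{eq:sigma},
\[
\sigma(\ell+iv)=W(\ell+iv)W(\ell-iv)=2R-y(v)-y(-v).
\]
We use $y\in[\eta(\pi),y_t]$ in place of $v\in[0,h]$ as the variable. Then
\[
I_t=\int_{\eta(\pi)}^{y_t}\sigma\,dy,\qquad \frac{d\sigma}{dy}=\frac{W(\ell+iv)}{W(\ell-iv)}-1 .
\]
By Lemma~\ref{lem:cont}(ii), $\sigma$ is a convex function of $y$. Its values at the endpoints are $2D$ and $2D+d_t-a$. Consequently
\begin{equation}\label{eq:It}
I_t\le\Phi(a),\qquad \Phi(a):=\tfrac12a(4D+d_t-a).
\end{equation}

\noindent\textbf{Step 4: conclusion.} We have $\Phi(H)=H(2D-H)+Hd_c/2$. By \eqref{eq:force}, \eqref{eq:Ic} and \eqref{eq:It}, and since $\Phi$ is concave,
\[
\tfrac14q_c^2d_c=\tfrac12(D-H)d_c<\Phi(a)-\Phi(H)\le\Phi'(H)(a-H).
\]
Since $0<\Phi'(H)<\frac12(2q_t^2+d_t)$, we obtain $y_t-\eta(0)=a-H>\delta$.
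\end{proof}

\subsection{Convergence of the Fourier series}\label{sec:series}

\begin{theorem}\label{th:series}
For every Stokes wave we have $y_*\ge\eta(0)+\delta$, with $\delta$ given by \eqref{eq:delta}. The stream function extends harmonically to $\{-d\le y<y_*\}$, with $\psi_y>0$. For every $y_1\in(\eta(0),y_*)$ we have $B_j=O(e^{-jy_1})$. In particular, the series \eqref{eq:series} and its derivatives converge geometrically on the whole free surface.
\end{theorem}

\begin{proof}
Since $H<q_t^2/2$, we always have $\delta\le q_c^2$. The first claim thus follows from Lemmas~\ref{lem:cont}(iii) and~\ref{lem:height}.

Let $\eta(0)<y_0<y_*$. By Lemma~\ref{lem:cont}(i), $\im Z$ is increasing in $v$ on $\cD$, and nonincreasing in $u$ for $0<u\le\ell$. Hence for each $u\in[0,\ell]$ there is a unique $V(u)\in(0,h)$ such that
\begin{equation}\label{eq:V}
u+iV(u)\in\cD,\qquad\im Z(u+iV(u))=y_0 .
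\end{equation}
By symmetry and the implicit function theorem, $V$ extends to an even, $2\ell$-periodic, analytic function.

The map $Z$ is holomorphic near $\Pi:=\{-h\le v\le V(u)\}$, and $\re Z'>0$ there. For each $y'\in[-d,y_0]$, the set where $\im Z=y'$ in $\Pi$ is therefore a graph over the $u$-axis. Along it, $\re Z$ increases strictly from $-\infty$ to $\infty$. Thus $Z$ maps $\Pi$ bijectively onto $\{-d\le y\le y_0\}$, and its inverse is a holomorphic extension of $f$ with $\re f'>0$.

The expansion \eqref{eq:series} now holds for $y<y_*$. The numbers $B_jE_j(y_1)$ are Fourier coefficients of the bounded function $\psi(\cdot,y_1)$, which gives the bound on $B_j$.
\end{proof}

\section{The collocation method}\label{sec:coll}

We fix a Stokes wave and a number $y_0\in(\eta(0),y_*)$. Constants denoted by $C$ may depend on these data, but not on $N$. Section~\ref{sec:lens} describes the complex neighbourhood of $\Sigma$ on which we work. In Section~\ref{sec:zero} we rewrite \eqref{eq:RF} as a zero-finding problem for a perturbation of the exact wave. Section~\ref{sec:bounds} provides the three bounds required by a Newton--Kantorovich argument, which is carried out in Section~\ref{sec:conv}.

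\subsection{The complexified surface}\label{sec:lens}

With $V$ as in \eqref{eq:V}, let
\[
\Lambda:=Z(\{|v|<V(u)\}),\qquad \iota(z):=Z\big(\overline{f(z)}\big),\qquad \Gamma:=\{y=y_0\}.
\]
The map $\iota$ is an antiholomorphic involution of $\overline\Lambda$ which fixes $\Sigma$ pointwise and commutes with $z\mapsto-\bar z$. The boundary of $\Lambda$ consists of $\Gamma$ and of the curve $\iota\Gamma\subset\Omega$, and $\Lambda$ contains all points between $\Sigma$ and $\Gamma$. Since $\im Z$ increases with $v$, we have $\im\iota(z)<\im z$ when $z$ lies above $\Sigma$.

For a function $F$ on $\overline\Lambda$ we write $F^*(z):=\overline{F(\iota(z))}$, which is the operation of Section~\ref{sec:lewy} transported by $Z$. The holomorphic functions
\[
X:=\frac{z+z^*}{2},\qquad Y:=\frac{z-z^*}{2i}
\]
reduce to $x$ and $\eta(x)$ on $\Sigma$. They satisfy
\begin{equation}\label{eq:XY}
\im X=\tfrac12\big(\im z-\im\iota(z)\big),\qquad \re Y=\tfrac12\big(\im z+\im\iota(z)\big).
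\end{equation}
In particular $\re Y>-d$ and $\re Y+|\im X|\le y_0$. Hence, for $z\in\overline\Lambda$ and $\xi\in\C$,
\begin{equation}\label{eq:modes}
|E_j(y)\cos jx|+j^{-1}\big|\nabla\big(E_j(y)\cos jx\big)\big|\le Ce^{j(y_0+|\xi|)}\quad\text{at }(x,y)=(X,Y+\xi).
\end{equation}
By Theorem~\ref{th:series}, the series \eqref{eq:series} thus defines $\psi(X,Y+\xi)$ as a holomorphic function for $z$ near $\overline\Lambda$ and small $\xi$. By analytic continuation from $\Sigma$, we have on $\overline\Lambda$
\begin{equation}\label{eq:exact}
\psi=Q,\qquad \tfrac12\nabla\psi\cdot\nabla\psi+Y=R,\qquad \psi_y=\tfrac12(f'+f'^*),
\end{equation}
where $\psi$ is evaluated at $(X,Y)$ and the dot product is bilinear. Since $\re f'>0$, the function $\psi_y(X,Y)$ does not vanish on $\overline\Lambda$.

Let $\cA$ be the space of $2\pi$-periodic functions which are continuous on $\overline\Lambda$ and holomorphic in $\Lambda$, with the supremum norm $\|\cdot\|_\infty$. Let $\cA_e$ be the real subspace of functions which are real and even on $\Sigma$. These satisfy $r^*=r$ and $r(-\bar z)=\overline{r(z)}$. The collocation points are $z_m:=x_m+i\eta(x_m)$, $m\in\mathbb Z$.

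\begin{lemma}\label{lem:nodes}
Let $\epsilon_N(z):=e^{-iN(z-iy_0)}$. The zeros of $\epsilon_N-\epsilon_N^*$ in $\overline\Lambda$ are the points $z_m$, and they are simple. Moreover $|\epsilon_N|=1$ on $\Gamma$, while $|\epsilon_N^*|\le e^{-N(y_0-\eta(0))}$ on $\Gamma\cup\Sigma$.
\end{lemma}

\begin{proof}
We have $\epsilon_N-\epsilon_N^*=-2ie^{N(Y-y_0)}\sin NX$. By \eqref{eq:XY}, $X$ is real only on $\Sigma$, where $X=x$. This gives the first claim. The second follows from $|\epsilon_N|=e^{N(y-y_0)}$ and $\iota(\Gamma\cup\Sigma)\subset\overline\Omega$.
\end{proof}

\subsection{The zero-finding problem}\label{sec:zero}

A perturbation of the data $(c,(B_j),Q,R)$ is denoted by $U=(\gamma,(b_j)_{j\ge1},\hat Q,\hat R)$, and we associate with it the function
\begin{equation}\label{eq:chi}
\chi(x,y):=\gamma y+\sum_{j\ge1}b_jE_j(y)\cos jx .
\end{equation}
Linearizing the two conditions on $\Sigma$ in \eqref{eq:wave}, we find the displacement of the surface and the Bernoulli residual:
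\begin{equation}\label{eq:lin}
\xi_U:=\frac{\hat Q-\chi}{\psi_y},\qquad \cL U:=\nabla\psi\cdot\nabla\chi+\kappa\,\xi_U-\hat R,\qquad \kappa:=1+\nabla\psi\cdot\nabla\psi_y .
\end{equation}
All functions here are evaluated at $(X,Y)$.

We call the wave \emph{nondegenerate} if the problem
\begin{equation}\label{eq:nondeg}
\cL U=0\ \text{ on }\Sigma,\qquad\int_{-\pi}^{\pi}\xi_U\,dx=0,\qquad \xi_U|_{x=0}=\xi_U|_{x=\pi}
\end{equation}
has only the zero solution among real $(\chi,\hat Q,\hat R)$ such that $\chi$ is harmonic near $\overline\Omega$ and has the form \eqref{eq:chi} below the troughs.

We use two norms,
\begin{align*}
\|U\|^2&:=|\gamma|^2+|\hat Q|^2+|\hat R|^2+\sum_{j\ge1}j^2e^{2jy_0}|b_j|^2,\\
|U|_N&:=|\gamma|+|\hat Q|+|\hat R|+\sum_{j\ge1}je^{j(y_0+1/N)}|b_j| .
\end{align*}
Let $\cU_N$ be the space of real $U$ with $b_j=0$ for $j>N$. It has dimension $N+3$, and $|U|_N\le C\sqrt N\|U\|$ on it. The next lemma eliminates the unknown surface.

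\begin{lemma}\label{lem:G}
There is $\rho>0$ such that the following holds for all large $N$. For complex $U$ with $|U|_N<\rho/N$ and $z\in\overline\Lambda$, the equation
\[
(\psi+\chi)(X,Y+\xi)=Q+\hat Q
\]
has exactly one root $\xi=\Xi(U)(z)$ with $|\xi|<1/N$, and this root is simple. Let
\[
\mathcal B(U):=\tfrac12\big(\nabla(\psi+\chi)\cdot\nabla(\psi+\chi)\big)(X,Y+\Xi(U))+Y+\Xi(U)-R-\hat R .
\]
Then $\cG:=(\mathcal B,\Xi)$ is a holomorphic map into $\cA^2$, which sends real $U$ into $\cA_e^2$, and
\[
\|\cG(U)\|_\infty\le C|U|_N,\qquad D\cG(0)U=(\cL U,\xi_U).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, there is $m_0>0$ such that $|\psi(X,Y+\xi)-Q|\ge m_0|\xi|$ for small $\xi$, uniformly on $\overline\Lambda$. By \eqref{eq:modes}, we have $|\chi|+|\nabla\chi|+|\hat Q|\le C|U|_N$ at $(X,Y+\xi)$ for $|\xi|\le1/N$.

If $\rho$ is small, Rouch\'e's theorem gives exactly one root in $|\xi|<1/N$, counted with multiplicity, and it satisfies $|\xi|\le C|U|_N/m_0\le1/(2N)$. The root is given by a contour integral over $|\xi|=3/(4N)$. Hence it is continuous in $z\in\overline\Lambda$, and holomorphic in $z\in\Lambda$ and in $U$. For real $U$, uniqueness shows that it is real and even on $\Sigma$. The bound on $\mathcal B$ follows from \eqref{eq:exact}, and differentiation at $U=0$ gives \eqref{eq:lin}.
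\end{proof}

For $r,\xi\in\cA_e$, we define
\begin{gather*}
M_N\xi:=\frac1{2N}\sum_{m=0}^{2N-1}\xi(z_m),\\
\cS_N(r,\xi):=\big(r(z_0),\dots,r(z_N),\,M_N\xi,\,\xi(z_0)-\xi(z_N)\big)\in\R^{N+3}.
\end{gather*}
Let $\mu_N:=M_NY$, which we regard as a constant function. Let $T_N$ be the perturbation with $b_j=B_j$ for $j>N$ and all other entries zero. We describe the unknowns of \eqref{eq:RF} by
\[
U=\big(c^N-c,\ (B_j^N-B_j)_{j\le N},\ Q^N-Q,\ R^N-R\big)\in\cU_N .
\]
Then the function \eqref{eq:chi} associated with $U-T_N$ is $\psi^N-\psi$. Suppose that $|U-T_N|_N<\rho/N$ and $|\eta_m-\eta(x_m)|<1/N$ for all $m$. By Lemma~\ref{lem:G}, the system \eqref{eq:RF} is then equivalent to
\begin{equation}\label{eq:F}
\begin{gathered}
\eta_m=\eta(x_m)+\Xi(U-T_N)(z_m),\qquad m=0,\dots,N,\\
F_N(U):=\cS_N\big[\cG(U-T_N)+(0,\mu_N)\big]=0 .
\end{gathered}
\end{equation}
Our approximation of the Jacobian of $F_N$ is the linear map
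\[
J_N:\cU_N\to\R^{N+3},\qquad J_NU:=\cS_N(\cL U,\xi_U).
\]

\subsection{Computation of the bounds}\label{sec:bounds}

\subsubsection{The residual}

\begin{lemma}\label{lem:res}
For every $\beta<y_*-y_0$ we have $|T_N|_N+|\mu_N|=O(e^{-\beta N})$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Choose $y_1\in(y_0+\beta,y_*)$. The bound on $T_N$ follows from $B_j=O(e^{-jy_1})$.

The Fourier coefficients of $\eta$ are $\hat\eta_n=\frac1{2\pi}\int Ye^{-inX}dX$, where the integral is over one period of $\Sigma$. We move the contour to one of the two boundary curves of the domain $\Lambda$ built with $y_1$ in place of $y_0$. By \eqref{eq:XY}, $\pm\im X\ge(y_1-\eta(0))/2$ on these curves. Hence $|\hat\eta_n|\le Ce^{-|n|(y_1-\eta(0))/2}$. Since $\hat\eta_0=0$, we get
\[
\mu_N=\sum_{k\ne0}\hat\eta_{2Nk}=O\big(e^{-N(y_1-\eta(0))}\big). \qedhere
\]
\end{proof}

\subsubsection{The variation of the derivative}

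\begin{lemma}\label{lem:lip}
For large $N$, for $|U|_N\le\rho/(2N)$ and for all $\dot U$, we have
\[
\|(D\cG(U)-D\cG(0))\dot U\|_\infty\le CN|U|_N|\dot U|_N .
\]
\end{lemma}

\begin{proof}
The holomorphic map $\cG$ is bounded by $C/N$ on the ball of radius $\rho/N$. By Cauchy's estimates, its second derivative is bounded by $CN$ on the ball of half this radius.
\end{proof}

\subsubsection{The inverse of the Jacobian}

The following estimate is the core of the argument. Its right-hand side involves the size of $r$ on the whole of $\Lambda$, although only the values $r(z_m)$ enter the equation.

\begin{proposition}\label{prop:stab}
If the wave is nondegenerate, then $J_N$ is invertible for all large $N$, and
\begin{equation}\label{eq:stab}
\|J_N^{-1}\cS_N(r,\xi)\|\le C\big(\|r\|_\infty+\|\xi\|_\infty\big)\qquad\text{for all }r,\xi\in\cA_e .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove that, for large $N$, the relation $J_NU=\cS_N(r,\xi)$ implies $\|U\|\le C(\|r\|_\infty+\|\xi\|_\infty)$. Indeed, $J_N$ is then injective, and it acts between spaces of the same dimension.

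Suppose that this fails. Then along a sequence $N\to\infty$ there are $U_N\in\cU_N$ and $r_N\in\cA_e$ such that $\|U_N\|=1$, $\|r_N\|_\infty\to0$, and, with $\xi_N:=\xi_{U_N}$,
\begin{equation}\label{eq:contra}
\cL U_N(z_m)=r_N(z_m)\ \text{ for }0\le m\le N,\qquad M_N\xi_N\to0,\qquad \xi_N(z_0)-\xi_N(z_N)\to0 .
\end{equation}
Write $\chi_N=\im\phi_N$ with $\phi_N$ holomorphic. Omitting the index $N$ on the coefficients, we have
\[
\phi_N'(z)=\gamma+\sum_{j=1}^Njb_j\frac{\cos j(z+id)}{\cosh jd},
\]
where the fraction is replaced by $e^{-ijz}$ if $d=\infty$. By Parseval's identity, $\|U_N\|$ is comparable to $\|\phi_N'\|_{L^2(\Gamma)}+|\hat Q_N|+|\hat R_N|$, uniformly in $N$. Here $L^2$ norms are taken over one period. By analytic continuation from $\Sigma$,
\begin{equation}\label{eq:Lcomplex}
\cL U_N=\tfrac12f'^*\phi_N'+\tfrac12f'\phi_N'^*+\kappa\,\xi_N-\hat R_N\qquad\text{on }\overline\Lambda .
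\end{equation}

Passing to a subsequence, we assume that $U_N$ converges weakly to some $U$ in the Hilbert space defined by $\|\cdot\|$. Then $\phi_N'$ converges uniformly on $\{-d\le y\le y'\}$ for every $y'<y_0$. Moreover $\xi_N\to\xi_U$ uniformly on $\overline\Lambda$. This follows from \eqref{eq:modes}, since the Cauchy--Schwarz inequality gives $\sum_{j>J}e^{jy_0}|b_j|\le J^{-1/2}$ for all $N$ and $J$.

\noindent\textbf{Step 1: division by the node function.} By evenness and periodicity, $\cL U_N-r_N$ vanishes at every $z_m$, $m\in\mathbb Z$. By Lemma~\ref{lem:nodes},
\begin{equation}\label{eq:div}
\cL U_N-r_N=(\epsilon_N-\epsilon_N^*)G_N\qquad\text{for some }G_N\in\cA .
\end{equation}
The symmetries of the other functions in \eqref{eq:div} give
\begin{equation}\label{eq:sym}
G_N^*=-G_N,\qquad G_N(-\bar z)=\overline{G_N(z)} .
\end{equation}
By \eqref{eq:Lcomplex}, $\cL U_N$ is bounded in $L^2(\Gamma)$. On $\Gamma$ we have $|\epsilon_N-\epsilon_N^*|\ge1/2$ for large $N$, so $G_N$ is bounded in $L^2(\Gamma)$. By \eqref{eq:sym} it is also bounded in $L^2(\iota\Gamma)$. Cauchy's formula in the variable $e^{-iz}$ shows that $G_N$ is locally uniformly bounded in $\Lambda$. Passing to a further subsequence, $G_N\to G$ locally uniformly in $\Lambda$.

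\noindent\textbf{Step 2: the limit problem in the water.} On $\Sigma$ we have $|\epsilon_N|=|\epsilon_N^*|\to0$ uniformly. Letting $N\to\infty$ in \eqref{eq:div} and \eqref{eq:contra}, we find that $U$ solves \eqref{eq:nondeg}. The associated function $\chi$ is harmonic for $y<y_0$, so $U=0$ by nondegeneracy.

Consequently $\hat Q_N$ and $\hat R_N$ tend to $0$, and so do $\xi_N$ and $\phi_N'^*$, uniformly on $\Gamma$. Since $\epsilon_N^*G_N\to0$ in $L^2(\Gamma)$, it follows from \eqref{eq:Lcomplex} and \eqref{eq:div} that
\begin{equation}\label{eq:top}
\|g_N-\phi_N'/\epsilon_N\|_{L^2(\Gamma)}\to0,\qquad\text{where }g_N:=2G_N/f'^* .
\end{equation}
In the strip $\eta(0)<y<y_0$, which lies in $\Lambda$, we expand $g_N=\sum_{n\in\mathbb Z}g_{N,n}e^{inz}$. The function $\phi_N'/\epsilon_N$ is a combination of the $e^{inz}$ with $0\le n\le2N$. Therefore \eqref{eq:top} gives
\begin{equation}\label{eq:neg}
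\sum_{n<0}|g_{N,n}|^2e^{-2ny_0}\to0 .
\end{equation}

\noindent\textbf{Step 3: the limit problem in the air.} By \eqref{eq:neg}, the expansion of $g:=2G/f'^*$ in the strip contains only terms with $n\ge0$. Hence $g$ extends holomorphically to the whole region above $\Sigma$, and $g=g_0+O(e^{-y})$ as $y\to\infty$. The constant $g_0$ is real, because $g(-\bar z)=\overline{g(z)}$.

Along $\Sigma$ we have $f'^*=\overline{f'}$ and $dz=du/f'$, and $G$ is purely imaginary by \eqref{eq:sym}. Thus
\[
g\,dz=\frac{2G}{|f'|^2}\,du\quad\text{is purely imaginary along }\Sigma .
\]
The integral of $g\,dz$ over one period of $\Sigma$ equals $2\pi g_0$, so $g_0=0$. A primitive of $g$ is then periodic and bounded above $\Sigma$, and its real part is constant on $\Sigma$. By the maximum principle it is constant. Hence $g=0$.

\noindent\textbf{Step 4: conclusion.} Fix $y'\in(\eta(0),y_0)$. By Step 3, $g_N\to0$ uniformly on the line $y=y'$, and so
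\[
\sum_{n\ge0}|g_{N,n}|^2e^{-2ny_0}\le\sum_{n\ge0}|g_{N,n}|^2e^{-2ny'}\le\sup_{y=y'}|g_N|^2\to0 .
\]
Together with \eqref{eq:neg}, this shows that $g_N\to0$ in $L^2(\Gamma)$. By \eqref{eq:top}, $\phi_N'\to0$ in $L^2(\Gamma)$. Since $\hat Q_N,\hat R_N\to0$, this contradicts $\|U_N\|=1$.
\end{proof}

\subsection{Proof of convergence}\label{sec:conv}

We measure the error of a solution of \eqref{eq:RF} by
\[
\mathrm{err}_N:=|c^N-c|+|Q^N-Q|+|R^N-R|+\sum_{j=1}^Nje^{jy_0}|B_j^N-B_j|+\max_{0\le m\le N}|\eta_m-\eta(x_m)| .
\]

\begin{theorem}\label{th:RF}
Consider a nondegenerate Stokes wave of height $H$ and depth $d\in(0,\infty]$. Let $\eta(0)<y_0<y_*$ and $0<\beta<y_*-y_0$. For all large $N$, the system \eqref{eq:RF} has exactly one solution with $\mathrm{err}_N\le N^{-3}$. The Jacobian of \eqref{eq:RF} is invertible at this solution, and
\[
\mathrm{err}_N+\sup_{-d\le y\le y_0}|\nabla\psi^N-\nabla\psi|+\sup_x|\eta^N(x)-\eta(x)|\le Ce^{-\beta N},
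\]
where $y=\eta^N(x)$ is the streamline $\psi^N=Q^N$ through the points $(x_m,\eta_m)$. In particular, every rate $\beta<\delta$ is obtained by taking $y_0$ close to $\eta(0)$.
\end{theorem}

\begin{proof}
Fix $\beta'\in(\beta,y_*-y_0)$, and consider the map
\[
\mathcal T(U):=U-J_N^{-1}F_N(U)
\]
on the ball $|U|_N\le N^{-2}$ of $\cU_N$. By Lemma~\ref{lem:res}, we have $|U-T_N|_N\le2N^{-2}$ on this ball for large $N$, so that $\mathcal T$ is well defined. By Proposition~\ref{prop:stab},
\[
|J_N^{-1}\cS_N(r,\xi)|_N\le C\sqrt N\big(\|r\|_\infty+\|\xi\|_\infty\big).
\]
Lemmas~\ref{lem:G} and~\ref{lem:res} then give $|\mathcal T(0)|_N\le C\sqrt Ne^{-\beta'N}$. Moreover,
\[
D\mathcal T(U)\dot U=-J_N^{-1}\cS_N\big[(D\cG(U-T_N)-D\cG(0))\dot U\big],
\]
so Lemma~\ref{lem:lip} gives $|D\mathcal T(U)\dot U|_N\le CN^{-1/2}|\dot U|_N$.

For large $N$, the map $\mathcal T$ therefore sends the ball into itself and is a contraction with constant $1/2$. Its unique fixed point satisfies $|U|_N\le2|\mathcal T(0)|_N\le Ce^{-\beta N}$. By \eqref{eq:F} it yields a solution of \eqref{eq:RF}, with $\eta^N=\eta+\Xi(U-T_N)|_\Sigma$. The error bounds follow from Lemmas~\ref{lem:G} and~\ref{lem:res}.

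Conversely, a solution with $\mathrm{err}_N\le N^{-3}$ satisfies $|U|_N\le eN^{-3}\le N^{-2}$ and $|\eta_m-\eta(x_m)|<1/N$. By \eqref{eq:F} it is the solution just found.

Finally, $\psi^N_y(x_m,\eta_m)\ne0$, since the roots in Lemma~\ref{lem:G} are simple. Eliminating the $\eta_m$ from the linearization of \eqref{eq:RF} leaves $DF_N(U)=J_N(I-D\mathcal T(U))$, up to a scaling of one row. This matrix is invertible.
\end{proof}

\section{Nondegeneracy along the global branches}\label{sec:branch}

It remains to show that Theorem~\ref{th:RF} applies to waves of large amplitude. We recall the global existence results in Section~\ref{sec:curves}, and apply the analytic Fredholm alternative along these curves in Section~\ref{sec:discrete}.

\subsection{The global branches}\label{sec:curves}

The conformal depth of a Stokes wave is $k:=h/c\in(0,\infty]$. We parametrize the surface by $\zeta(t):=Z(ct)$ and set $\mathsf y:=\im\zeta$, which is even and $2\pi$-periodic. Let $K$ be the Fourier multiplier with symbol $|n|\coth(k|n|)$ for $n\ne0$ and $0$ for $n=0$, where $\coth\infty=1$. Then $\zeta'=1+K\mathsf y+i\mathsf y'$.

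Fix $\alpha\in(0,1)$. By a \emph{branch} we mean a continuous curve
\[
(0,\infty)\ni s\mapsto(c,R,\mathsf y)\in\R^2\times C^{2,\alpha}
\]
of Stokes waves with a fixed conformal depth $k$, which has the following two properties. First, near each parameter value, the curve becomes real-analytic after a continuous injective change of parameter. Second, as $s\to0$,
\[
c^2\to\tanh k,\qquad \mathsf y=s\cos t+o(s)\ \text{ in }C^{2,\alpha}.
\]

For every $k<\infty$, Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} constructed a branch along which
\[
\min\big\{q_c,\ (1+|c|+|R|+\|\mathsf y\|_{C^{2,\alpha}})^{-1}\big\}\to0\qquad\text{as }s\to\infty .
\]
This is the case of zero vorticity in \cite[Theorem 5]{CSV16} and \cite[Theorems 2 and 3]{CSV21}. For $k=\infty$, Buffoni, Dancer and Toland \cite{BDT,BT} constructed a branch along which the waves approach stagnation at the crest. They work in a weaker space than $C^{2,\alpha}$, but this makes no difference. The solutions are smooth, so the local Lyapunov--Schmidt reduction can also be performed in $C^{2,\alpha}$, and by uniqueness it gives the same parametrization.

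\subsection{The exceptional set}\label{sec:discrete}

\begin{theorem}\label{th:branch}
On every branch, the parameters $s$ of the degenerate waves have no accumulation point in $(0,\infty)$, and there are none close to $0$. The conclusions of Theorem~\ref{th:RF} hold at all other points of the branch.
\end{theorem}

\begin{proof}
Let $(\chi,\hat Q,\hat R)$ solve \eqref{eq:nondeg}, and set $p:=\chi\circ\zeta-\hat Q$. The harmonic function $\omega\mapsto\chi(Z(c\omega))$ on $-k<\im\omega<0$ has normal derivative $\gamma+Kp$ on the real axis. Since $c^2/|\zeta'|^2=2(R-\mathsf y)$, the triple $(p,\gamma,\hat R)$ lies in the kernel of
\[
\mathcal M_s(p,\gamma,\hat R):=\Big(\frac{2(R-\mathsf y)}{c}(\gamma+Kp)+\kappa\xi-\hat R,\ \int_{-\pi}^\pi\xi\,\re\zeta'\,dt,\ \xi(0)-\xi(\pi)\Big),
\]
where $\xi:=-p/\psi_y$. If $p=0$ and $\gamma=0$, then $\chi$ is constant, so that $\chi=0$ and $\hat Q=0$ by \eqref{eq:chi}. Hence the wave is nondegenerate whenever $\mathcal M_s$ is injective.

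We regard $\mathcal M_s$ as an operator from $C^{1,\alpha}_{\rm even}\times\R^2$ to $C^\alpha_{\rm even}\times\R^2$. Since $R-\mathsf y>0$ and $K+1$ is an isomorphism from $C^{1,\alpha}_{\rm even}$ to $C^\alpha_{\rm even}$, it is a Fredholm operator of index zero. On $\Sigma$ we have
\[
f'=c/\zeta',\qquad f''=-c\zeta''/\zeta'^3,\qquad \psi_y=\re f',\qquad \kappa=1+\re\big(i\overline{f'}f''\big).
\]
Therefore $\mathcal M_s$ depends analytically on $(c,R,\mathsf y)$.

To study small $s$, we substitute $\gamma=\gamma'/s$ and $\hat R=\hat R'+2R\gamma'/(cs)$. Let $c_0^2:=\tanh k$. As $s\to0$ we have $2R\to c_0^2$, and the resulting operator converges in norm to
\[
(p,\gamma',\hat R')\mapsto\frac1{c_0}\Big(c_0^2Kp-p-2\gamma'\cos t-c_0\hat R',\ -\int_{-\pi}^\pi p\,dt,\ p(\pi)-p(0)\Big).
\]
This limit is again Fredholm of index zero, and we claim that it is injective. We have $c_0^2n\coth kn=1$ for $n=1$, and for no $n\ge2$. For an element of the kernel, the first component therefore gives $\gamma'=0$ and $p=p_0+p_1\cos t$. The other two components give $p_0=p_1=0$, and then $\hat R'=0$. This proves the claim, so $\mathcal M_s$ is invertible for small $s>0$.

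Let $\mathcal E$ be the set of $s$ for which $\mathcal M_s$ is not invertible. In an analytic local parameter, $\mathcal E$ is the zero set of an analytic determinant. Hence every accumulation point of $\mathcal E$ in $(0,\infty)$ is an interior point of $\mathcal E$. The set of accumulation points is thus open and closed. It does not contain small $s$, so it is empty.
\end{proof}

In deep water the branch consists of waves with the same $d=\infty$, and $H$ varies continuously along it. Thus \eqref{eq:RF} has a geometrically convergent sequence of solutions for all but countably many heights below the supremum of $H$ on the branch.

\section{Conclusion and perspectives}\label{sec:concl}

We have shown that the Rayleigh hypothesis holds for all Stokes waves, with an explicit margin above the crests (Theorem~\ref{th:series}). The same continuation provides the domain on which the method of Rienecker and Fenton is stable. This gives geometric convergence at every nondegenerate wave (Theorem~\ref{th:RF}), and hence at all but isolated points of the global branches (Theorem~\ref{th:branch}).

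Several questions remain. The guaranteed rate $\delta$ vanishes with the speed at the crest, and our results say nothing about the highest wave itself. The constants in Proposition~\ref{prop:stab} come from a compactness argument, so we do not know how large $N$ has to be for a given wave. Theorem~\ref{th:RF} is local, and does not exclude spurious solutions of \eqref{eq:RF} far from the wave. It also assumes exact arithmetic: rounding errors at the nodes need not be the values of a small element of $\cA_e$, so \eqref{eq:stab} is compatible with the severe ill-conditioning of this basis described in \cite{WV}. Finally, it would be interesting to know whether Theorem~\ref{th:series} has an analogue for standing waves, or in the presence of surface tension or constant vorticity.

\end{document}
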